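\documentclass{article}
\usepackage{amsmath,amssymb}
\begin{document}
\title{On the Optimal Regularity of Symmetric Solutions\\ of Bellman Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Our subject is the optimal interior regularity for the Bellman equation
$$\max_{1\le i\le N}\,(L_iu-c_i)=0\leqno(1)$$
in the unit ball $B_1\subset{\bf R}^n$. The $c_i$ are real numbers, $L_iu={\rm tr}(A_iD^2u)$, and the $A_i$ are constant symmetric matrices with
$$\lambda I\le A_i\le\Lambda I,\qquad 0<\lambda\le\Lambda .$$
By a solution we mean a bounded continuous viscosity solution. Solutions belong to $C^{2,\alpha}$ for a small $\alpha>0$ by the Evans--Krylov theorem, see [CC]; for two operators this goes back to Brezis and Evans [BE].

The most one can hope for is a Lipschitz Hessian. Indeed, with $x_1^\pm=\max(\pm x_1,0)$, the function
$$u=x_1(x_2^2+\dots+x_n^2)-\frac{n-1}{3}(x_1^+)^3+\frac{n-1}{6}(x_1^-)^3$$
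solves $\max(\Delta u,\Delta u+u_{11})=0$, and $u_{111}$ jumps across $x_1=0$.

Whether solutions are $C^{2,1}$ is a delicate question already for two operators,
$$\max(L_1u,L_2u)=0.\leqno(2)$$
Caffarelli, De Silva and Savin [CDS] proved that they are when $n=2$. Fern\'andez-Real [FR] recently showed that they need not be when $n\ge4$: every degree between $2$ and $3$ occurs as the homogeneity of a solution, for suitable operators. He records the case $n=3$ as open. We know of no earlier $C^{2,1}$ estimate for (2) above dimension two.

We settle the question for axially symmetric solutions, in every dimension and for any finite number of operators.

\medskip
{\bf Theorem 1.} {\it Let $n\ge3$, and let $u$ be a solution of $(1)$ in $B_1$ which depends only on $x_1$ and $x_2^2+\dots+x_n^2$. Then
$$\|u\|_{C^{2,1}(B_{1/2})}\le C\big(\sup_{B_1}|u|+\max_i|c_i|\big),$$
where $C$ depends only on $n,\lambda,\Lambda$.}

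\medskip
The example above is axially symmetric, so this regularity is optimal.

In ${\bf R}^3$ one reflection is enough at the points of its mirror. After a linear change of variables and multiplication of $L_2$ by a positive constant, any equation (2) in ${\bf R}^3$ becomes
$$\max(\Delta u,\ \mu_1u_{11}+\mu_2u_{22}+u_{33})=0,\qquad \mu_1\ge1\ge\mu_2>0.\leqno(3)$$
Let $P_y$ denote the Taylor polynomial of degree two of $u$ at $y$.

\medskip
{\bf Theorem 2.} {\it Let $u$ be a solution of $(3)$ in $B_1\subset{\bf R}^3$ which is even in $x_3$. If $y\in B_{1/2}$ and $y_3=0$, then
$$|u(x)-P_y(x)|\le C(\mu_1,\mu_2)\,|x-y|^3\sup_{B_1}|u|,\qquad x\in B_1 .$$
In particular, no nonzero solution which is even in $x_3$ is homogeneous of a degree in $(2,3)$.}

\medskip
For parabolic fully nonlinear equations the Hessian is not Lipschitz in general [CS]. With time in the role of $x_3$, our method gives a positive result which needs no symmetry. Up to a linear change of variables, it covers all pairs of planar operators with $A_1-A_2$ indefinite.

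\medskip
{\bf Theorem 3.} {\it Let $n=2$ and $\mu_1>1>\mu_2>0$. If $u$ solves
$$u_t=\max(\Delta u,\ \mu_1u_{11}+\mu_2u_{22})$$
in $B_1\times(-1,0)$, then $D^2u$ is Lipschitz in $x$ in $B_{1/2}\times(-1/4,0)$, with constant at most $C(\mu_1,\mu_2)\sup|u|$.}

\medskip
{\bf Remark.} We do not decide the three-dimensional question for arbitrary solutions of (2). Theorem 2 gives nothing away from the mirror, and for $\mu_1>1>\mu_2$ its proof does not apply to the reflections in $x_1$ or $x_2$.

\medskip
The main idea comes from the work of Nadirashvili and Vl\u adu\c t [NV] on axially symmetric solutions of Hessian equations. A derivative taken across a plane of symmetry solves a linear equation and vanishes on that plane. Hence the transversal second derivative is H\"older continuous there; one can freeze it and compare with a two-dimensional solution. Chu [Ch] extended this to $n-2$ hypersurfaces through a point, and Andrews [A] froze $u_t$ in a similar way. These arguments give $C^{2,\alpha}$, which for (1) is already known. We gain a further derivative by applying the idea to a well chosen directional derivative of $u$, which solves an equation in divergence form.

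\section{Proof of Theorems 1--3}

Write $x=(x',x'')$ with $x'=(x_1,x_2)$, and let $\Pi$ be the plane $x''=0$. The ball $B_r\subset{\bf R}^n$ and the disk $D_r\subset\Pi$ are centered at $0$. Put
$$\|f\|_r=\Big(\frac1{|B_r|}\int_{B_r}f^2\Big)^{1/2}.$$
Theorems 1 and 2 will be reduced to the equation
$$\Delta u+g(u_{\xi\eta})=0.\leqno(2.1)$$
Here $\xi,\eta\in\Pi$ are unit vectors, possibly equal, and $g$ is a convex function on ${\bf R}$ such that
$$|g'|\le K,\qquad K^{-1}\le1+g'\,(\xi\cdot e)(\eta\cdot e)\le K\quad\hbox{for all }|e|=1.\leqno(2.2)$$
Unless stated otherwise, $C>0$ and $\alpha\in(0,1)$ depend only on $n$ and $K$.

We use four classical facts. For the first two see [CC] and [GT, Ch.~8].

\medskip
{\bf Proposition 1.} {\it A solution of $(2.1)$ in $B_1$ satisfies
$$\|u\|_{C^{2,\alpha}(B_{3/4})}\le C(\sup|u|+|g(0)|),$$
and it is smooth if $g$ is. The Dirichlet problem in a ball with continuous data has a unique solution, which is stable under uniform convergence of $g$.}

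\medskip
{\bf Proposition 2.} {\it Let $B(x)$ be a measurable matrix, not necessarily symmetric, with $|B|\le K+1$ and $Be\cdot e\ge K^{-1}|e|^2$. If $h\in H^1_{loc}(B_1)$ solves ${\rm div}(B\nabla h)=0$, then
$$\|\nabla h\|_{L^2(B_{3/4})}+\|h\|_{C^\alpha(B_{3/4})}\le C\|h\|_{L^2(B_1)}.$$}

The next fact is Morrey's estimate for quasiregular maps, see [AIM].

\medskip
{\bf Proposition 3.} {\it Let $V:D_1\to{\bf R}^2$ be locally Lipschitz, with $|DV|^2\le-K_1\det DV$ a.e. Then
$$\|V\|_{C^\alpha(D_{1/2})}\le C\|V\|_{L^2(D_{3/4})},$$
where $\alpha$ and $C$ depend only on $K_1>0$.}

\medskip
The last one is the pointwise estimate of Calder\'on and Zygmund [CZ].

\medskip
{\bf Proposition 4.} {\it Let $0<\beta<1$ and $\phi\in C^2(\bar B_1)$. Suppose that $\|\phi\|_1\le1$ and $\|\Delta\phi\|_\rho\le\rho^{1+\beta}$ for $0<\rho\le1$. Then there is a polynomial $H$ of degree at most three, with coefficients bounded by $C(n,\beta)$, such that $\|\phi-H\|_\rho\le C(n,\beta)\rho^{3+\beta}$ for $0<\rho\le1$.}

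\medskip
In Lemmas 1--4 the function $g$ is smooth, but no constant depends on $g''$. Set
$$A(\tau)=I+\tfrac12g'(\tau)(\xi\otimes\eta+\eta\otimes\xi),$$
regarded as a matrix on $\Pi$. By (2.2), $K^{-1}I\le A\le KI$. We first study the planar equation
$$\Delta v+\partial_\xi\partial_\eta\,g(v)={\rm div}\,(A(v)\nabla v)=0.\leqno(2.3)$$
For a unit vector $\nu\in\Pi$ let
$$T_\nu(\tau)=\int_0^\tau A(s)\nu\cdot\nu\,ds .$$
Then $K^{-1}\le T_\nu'\le K$ and $|T_\nu'-T_{\tilde\nu}'|\le2K|\nu-\tilde\nu|$. Given $\sigma\in{\bf R}$ and $q=|q|\nu\in\Pi$, the {\it profile} with value $\sigma$ and slope $q$ is the function $\ell$ defined by
$$T_\nu(\ell(x))=T_\nu(\sigma)+q\cdot x'.$$
If $q=0$, then $\ell\equiv\sigma$ and $\nu$ is arbitrary. Profiles are the one-dimensional solutions of (2.3), and $|\nabla\ell|\le K|q|$.

When $A$ takes two values, the Lipschitz bound contained in the next lemma is due to [CDS]. We give a proof which works for every $g$.

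\medskip
{\bf Lemma 1.} {\it Let $v$ be a smooth solution of $(2.3)$ in $D_1$, and suppose that $\|v-k\|_{L^2(D_1)}\le m$ for some constant $k$. Then there is a profile $\ell$ with slope $|q|\le Cm$ such that
$$|v-\ell|\le Cm|x'|^{1+\alpha}\quad\hbox{in }D_{1/2}.$$}

{\it Proof.} Put
$$a(\tau,p)=\frac{A(\tau)p\cdot p}{|p|^2},\qquad\Phi(\tau,p)=a(\tau,p)\,p,\qquad\Phi(\tau,0)=0,$$
and let $V=\Phi(v,\nabla v)$. The map $V$ is locally Lipschitz, and $DV=0$ a.e.\ on the set where $\nabla v=0$.

Consider a point where $p=\nabla v\ne0$. By homogeneity $\Phi_p\,p=\Phi$, and hence
$$\Phi_\tau=\frac{A'p\cdot p}{Ap\cdot p}\,\Phi_p\,p .$$
The chain rule therefore gives
$$DV=\Phi_p\,S,\qquad S=D^2v+\frac{A'p\cdot p}{Ap\cdot p}\;p\otimes p .$$
The matrix $S$ is symmetric, and by (2.3)
$${\rm tr}(AS)={\rm tr}(AD^2v)+A'p\cdot p=0 .$$
In two dimensions this implies $|S|^2\le-2K^2\det S$. Next, $\Phi_p=aI+p\otimes\nabla_pa$ with $p\cdot\nabla_pa=0$. So $|\Phi_p|\le C$ and $\det\Phi_p=a^2\ge K^{-2}$. Consequently $|DV|^2\le-C\det DV$ a.e.

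Proposition 2, applied to $v-k$, gives $\|V\|_{L^2(D_{3/4})}\le Cm$. By Proposition 3,
$$\|V\|_{C^\alpha(D_{1/2})}\le Cm .$$
Let $\ell$ be the profile with value $v(0)$ and slope $q=V(0)=|q|\nu$. Where $V\ne0$, put $\tilde\nu=V/|V|$. Then
$$\nabla T_\nu(v)=\frac{A(v)\nu\cdot\nu}{A(v)\tilde\nu\cdot\tilde\nu}\,V,\qquad|V|\,|\nu-\tilde\nu|\le2|V-q| .$$
It follows that
$$|\nabla T_\nu(v)-q|\le C|V-q|\le Cm|x'|^\alpha ,$$
and this also holds where $V=0$. Integrating from the origin, we get $|T_\nu(v)-T_\nu(\ell)|\le Cm|x'|^{1+\alpha}$. Since $T_\nu'\ge K^{-1}$, the lemma follows. \hfill$\square$

\medskip
{\bf Lemma 2.} {\it Let $\ell,\tilde\ell$ be profiles with data $(\sigma,q)$ and $(\tilde\sigma,\tilde q)$. For every $\rho>0$,
$$C^{-1}\|\ell-\tilde\ell\|_\rho\le|\sigma-\tilde\sigma|+\rho|q-\tilde q|\le C\|\ell-\tilde\ell\|_\rho .$$}

{\it Proof.} Write $q=|q|\nu$ and $\tilde q=|\tilde q|\tilde\nu$. By the definition of a profile,
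$$T_\nu(\ell)-T_\nu(\tilde\ell)=T_\nu(\sigma)-T_\nu(\tilde\sigma)+(q-\tilde q)\cdot x'+E,\leqno(2.4)$$
where $E=(T_{\tilde\nu}-T_\nu)(\tilde\ell)-(T_{\tilde\nu}-T_\nu)(\tilde\sigma)$. In $B_\rho$ we have $|E|\le C\rho|\tilde q|\,|\nu-\tilde\nu|$. Since $|\tilde q|\,|\nu-\tilde\nu|\le2|q-\tilde q|$, this proves the first inequality.

For the second we claim that $|E|\le C\|\ell-\tilde\ell\|_\rho$ in $B_\rho$. This is clear if $\nu=\tilde\nu$. Otherwise take $e=(\tilde\nu-\nu)/|\tilde\nu-\nu|$, so that $e\cdot\tilde\nu=-e\cdot\nu=|\nu-\tilde\nu|/2$. Then
$$\partial_e(\tilde\ell-\ell)\ge\frac{|\tilde q|\,|\nu-\tilde\nu|}{2K}\quad\hbox{everywhere}.$$
Comparing the values at $x$ and $x+\rho e/2$ for $x\in B_{\rho/2}$, we obtain $\rho|\tilde q|\,|\nu-\tilde\nu|\le C\|\ell-\tilde\ell\|_\rho$, which proves the claim. Hence the affine function on the right of (2.4) has norm $\|\cdot\|_\rho$ at most $C\|\ell-\tilde\ell\|_\rho$. This bounds its coefficients as required. \hfill$\square$

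\medskip
The next lemma passes from planar solutions to functions which are close to them at all scales.

\medskip
{\bf Lemma 3.} {\it Let $n\ge2$, and let $v$ be continuous in $B_{1/2}$ with $|v|\le C_0$. Suppose that for every $r\le1/2$ there is a smooth solution $v_r=v_r(x')$ of $(2.3)$ in $D_r$ such that
$$\|v-v_r\|_{r/2}\le C_0r^{1+\alpha}.\leqno(2.5)$$
Then there is a profile $\ell$ with $|\sigma|+|q|\le C$ such that
$$\|v-\ell\|_\rho\le C\rho^{1+\beta},\qquad0<\rho\le1/2 .$$
Here $C$ and $\beta\in(0,1)$ depend only on $n,K,\alpha,C_0$.}

\medskip
{\it Proof.} We may assume that $\alpha$ does not exceed the exponent of Lemma 1. Put
$$\omega(r)=\inf_{k\in{\bf R}}\|v-k\|_r,\qquad m=\omega(r)+r^{1+\alpha}.$$
By (2.5), $\|v_r-k\|_{r/2}\le Cm$ for some $k$. As $v_r$ does not depend on $x''$, the root mean square of $v_r-k$ over $D_{r/4}$ is also at most $Cm$. Apply Lemma 1 to $v_r(rx'/4)$ and use (2.5) again. We get a profile $\ell^r$, with slope at most $Cm/r$, such that for $\rho\le r/8$
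$$\|v-\ell^r\|_\rho\le Cm\Big(\frac\rho r\Big)^{1+\alpha}+C\Big(\frac r\rho\Big)^{n/2}r^{1+\alpha}.\leqno(2.6)$$

In particular, for $\kappa\le1/8$,
$$\omega(\kappa r)\le C\kappa\,\omega(r)+C\kappa^{-n/2}r^{1+\alpha}.$$
Let $\theta=\alpha/(n+2)$ and $\epsilon=\theta\alpha/2$, and fix $\kappa$ so small that $C\kappa\le\kappa^{1-\epsilon}/2$. Iteration gives $\omega(r)\le Cr^{1-\epsilon}$ for all $r\le1/2$.

Now take $\rho=r^{1+\theta}$ in (2.6), which is allowed for $\rho\le\rho_0(n,\alpha)$. The result is
$$\|v-\ell^r\|_\rho\le C\rho\,(r^{\theta\alpha-\epsilon}+r^{\alpha/2})\le C\rho^{1+\beta},\qquad\beta=\frac{\epsilon}{1+\theta}.$$
Let $(\sigma_k,q_k)$ be the data of the profile obtained for $\rho_k=2^{-k}\rho_0$. Then $|\sigma_0|+|q_0|\le C$, and Lemma 2 gives
$$|\sigma_k-\sigma_{k+1}|+\rho_k|q_k-q_{k+1}|\le C\rho_k^{1+\beta}.$$
So the data converge to a limit $(\sigma,q)$ with $|\sigma|+|q|\le C$ and
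$$|\sigma_k-\sigma|+\rho_k|q_k-q|\le C\rho_k^{1+\beta}.$$
By Lemma 2, the profile with data $(\sigma,q)$ satisfies the required estimate for $\rho=\rho_k$, and hence for all $\rho\le1/2$. \hfill$\square$

\medskip
To produce the functions $v_r$ we use the vector field
$${\cal A}(p)=p+g(p\cdot\eta)\,\xi,\qquad{\rm div}\,{\cal A}(\nabla w)=\Delta w+\partial_\xi\,g(w_\eta).$$
By (2.2), its derivative $I+g'\xi\otimes\eta$ satisfies the hypotheses of Proposition 2.

\medskip
{\bf Lemma 4.} {\it Let $W$ be smooth in $\bar D_{1/2}$, with ${\rm div}\,{\cal A}(\nabla W)=f$ and $|f(x')-f(0)|\le C_0|x'|^\alpha$. For every $r\le1/2$ there is a solution $W_r\in H^1(D_r)\cap C^\infty(D_r)$ of ${\rm div}\,{\cal A}(\nabla W_r)=f(0)$ such that
$$\frac1{|D_r|}\int_{D_r}\big(|W-W_r|^2+r^2|\nabla(W-W_r)|^2\big)\le CC_0^2\,r^{4+2\alpha}.$$
The function $\partial_\eta W_r$ solves $(2.3)$.}

\medskip
{\it Proof.} The field ${\cal A}$ is Lipschitz and strongly monotone, so there is a weak solution with $W_r-W\in H_0^1(D_r)$. It is smooth inside by difference quotients, Proposition 2 and Schauder theory. Testing the difference of the two equations with $W-W_r$ gives
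$$K^{-1}\int_{D_r}|\nabla(W-W_r)|^2\le C_0r^\alpha\int_{D_r}|W-W_r| .$$
Poincar\'e's inequality now yields the estimate. Differentiating the equation of $W_r$ along $\eta$ gives (2.3). \hfill$\square$

\medskip
We come to the main estimate, in which $g$ need not be smooth.

\medskip
{\bf Lemma 5.} {\it Let $n\ge3$, and let $u$ be a solution of $(2.1)$ in $B_1$ which is even in each of the variables $x_3,\dots,x_n$. Put $M=\sup|u|+|g(0)|$. Then for $y\in\Pi\cap B_{1/2}$,
$$|u(x)-P_y(x)|\le CM|x-y|^3,\qquad x\in B_1 .$$}

{\it Proof.} Dividing $u$ by $M$ replaces $g(\tau)$ by $g(M\tau)/M$ and preserves (2.2), so let $M=1$. By Proposition 1, only points $x$ near $y$ matter. Passing to $16\,u(y+x/4)$, we may assume that $y=0$, that $u\in C(\bar B_1)$, and that $|u|\le16$.

Mollify $g$ and solve the Dirichlet problem in $B_1$ with the boundary values of $u$. The new solutions are smooth, and they are even in $x_3,\dots,x_n$ by uniqueness. They converge to $u$ uniformly and in $C^2(B_{1/2})$. Thus we may assume that $g$ and $u$ are smooth, with $\|u\|_{C^2(B_{3/4})}\le C$.

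Put $w=u_\xi$ and $v=w_\eta=u_{\xi\eta}$. Differentiating (2.1) along $\xi$ gives
$${\rm div}\,{\cal A}(\nabla w)=0.\leqno(2.7)$$

Fix $j\ge3$. The function $w_{x_j}$ is odd in $x_j$, so $b_j=w_{x_j}/x_j$ is smooth and even in $x_j$. Differentiate (2.7) in $x_j$ and divide by $x_j$. Since $\xi$ and $\eta$ are orthogonal to the $x_j$-axis, we obtain
$$\Delta b_j+\frac2{x_j}\,\partial_{x_j}b_j+\partial_\xi\big(g'(v)\,\partial_\eta b_j\big)=0 .$$
Make the standard substitution $x_j=|\zeta|$, $\zeta\in{\bf R}^3$. Then $b_j$ becomes a smooth function $\hat b_j$ on a ball of ${\bf R}^{n+2}$, and the first two terms become $\Delta\hat b_j$. So $\hat b_j$ solves an equation of the type considered in Proposition 2. The integral of $\hat b_j^2$ over the ball of radius $3/4$ equals $2\pi\int_{B_{3/4}}w_{x_j}^2\le C$. Therefore
$$\|b_j\|_{C^\alpha(B_{1/2})}\le C.\leqno(2.8)$$

Let $W(x')=w(x',0)$. From (2.8) we get, in $B_{1/2}$,
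$$w(x)-W(x')=\sum_{j\ge3}x_j^2\int_0^1s\,b_j(x',sx'')\,ds=\frac12\sum_{j\ge3}b_j(0)x_j^2+O(|x|^{2+\alpha}).\leqno(2.9)$$
Moreover $w_{x_jx_j}=b_j$ on $\Pi$. Thus (2.7) restricts to the planar equation
$${\rm div}\,{\cal A}(\nabla W)=f,\qquad f=-\sum_{j\ge3}b_j(\cdot,0),$$
whose right-hand side is H\"older continuous by (2.8). Take $W_r$ from Lemma 4 and put
$$w_r(x)=W_r(x')+\frac12\sum_{j\ge3}b_j(0)x_j^2 .$$
This is an exact solution of (2.7) in $B_r$. By (2.9) and Lemma 4, $\|w-w_r\|_r\le Cr^{2+\alpha}$. The difference of two solutions of (2.7) solves a linear equation as in Proposition 2, so
$$\|\nabla(w-w_r)\|_{r/2}\le Cr^{1+\alpha}.$$
Hence (2.5) holds with $v_r=\partial_\eta W_r$. Lemma 3 provides a profile $\ell$, with bounded data, such that $\|v-\ell\|_\rho\le C\rho^{1+\beta}$.

Write $\ell(x)=\psi(\nu\cdot x')$, and define $\Theta$ by
$$\Theta''=-g(\psi),\qquad\Theta(0)=\Theta'(0)=0 .$$
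Then $|\Theta''(0)|\le C$ and $|\Theta'''|\le C$. The function $\phi=u-\Theta(\nu\cdot x')$ satisfies $\Delta\phi=g(\ell)-g(v)$, and so $\|\Delta\phi\|_\rho\le C\rho^{1+\beta}$. Apply Proposition 4 to $\phi$ in $B_{1/2}$ and expand $\Theta$ to second order. We obtain a quadratic polynomial $P$ with
$$\|u-P\|_\rho\le C\rho^3,\qquad0<\rho\le1/2 .$$
Necessarily $P=P_0$, so $P$ solves (2.1). Then $u-P$ solves a linear uniformly elliptic equation in nondivergence form. The local maximum principle [GT, Theorem 9.20] gives $\sup_{B_{\rho/2}}|u-P|\le C\rho^3$. \hfill$\square$

\medskip
{\it Proof of Theorem 1.} The solution $u$ is $C^2$. Fix $x\in B_1$, and let $R$ range over the group $SO(n-1)$ of rotations about the $x_1$-axis. Since $D^2u(Rx)=R\,D^2u(x)R^T$, the functions
$$\varphi_i(R)={\rm tr}\big(A_iR\,D^2u(x)R^T\big)-c_i$$
are nonpositive, and their product vanishes identically. They are real analytic on a connected group, so one of them vanishes identically. Averaging over $R$ gives
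$$\max_i\big({\rm tr}(\bar A_iD^2u(x))-c_i\big)=0 .$$
Here $\bar A_i$ is the average of $R^TA_iR$. It has the form ${\rm diag}(d_i,a_i,\dots,a_i)$ with $a_i,d_i\in[\lambda,\Lambda]$. Dividing the $i$-th term by $a_i$, we see that $u$ solves (2.1) with $\xi=\eta=(1,0,\dots,0)$ and
$$g(\tau)=\max_i\Big\{\Big(\frac{d_i}{a_i}-1\Big)\tau-\frac{c_i}{a_i}\Big\}.$$
Condition (2.2) holds with $K=\Lambda/\lambda$, and $|g(0)|\le\max|c_i|/\lambda$.

The function $u$ is even in $x_3,\dots,x_n$, and every point can be rotated into $\Pi$. So the estimate of Lemma 5 holds at every $y\in B_{1/2}$. Let $y,z\in B_{1/2}$ and $d=|y-z|\le1/2$. On the ball of radius $d$ about $y$ we have $|P_y-P_z|\le CMd^3$, whence
$$|D^2u(y)-D^2u(z)|\le CMd .$$
Together with Proposition 1 this proves the theorem. \hfill$\square$

\medskip
{\it Proof of Theorem 2.} If $\mu_1=\mu_2$, then $u$ is harmonic. Otherwise put
$$\xi,\eta=\frac{\big(\sqrt{\mu_1-1},\ \pm\sqrt{1-\mu_2},\ 0\big)}{\sqrt{\mu_1-\mu_2}},\qquad g(\tau)=(\mu_1-\mu_2)\max(\tau,0).\leqno(2.10)$$
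Then $(\mu_1-\mu_2)u_{\xi\eta}=(\mu_1-1)u_{11}+(\mu_2-1)u_{22}$, so (3) is the equation (2.1). Condition (2.2) holds with $K=\max(\mu_1,1/\mu_2)$, and Lemma 5 applies. If $u$ is homogeneous of a degree in $(2,3)$, then $P_0=0$, and the bound $|u|\le C|x|^3$ forces $u=0$. \hfill$\square$

\medskip
{\it Proof of Theorem 3.} Let $\sup|u|=1$. With the notation (2.10), the equation reads $u_t=\Delta u+g(u_{\xi\eta})$, and now $\xi,\eta$ are linearly independent. Mollify $g$ and solve the initial-boundary value problem in a slightly smaller cylinder. By the parabolic Evans--Krylov theory [K], the new solutions are smooth, have uniformly bounded Hessians in the interior, and converge to $u$. So it suffices to bound $D^3u$ in the interior when $g$ and $u$ are smooth.

The function $w=u_\xi$ solves $w_t={\rm div}\,{\cal A}(\nabla w)$. Its first derivatives in $x$ and $t$ solve the linear equation
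$$h_t={\rm div}(B\nabla h),\qquad B=I+g'(u_{\xi\eta})\,\xi\otimes\eta .$$
Since $\nabla w$ is bounded, the energy inequality bounds $D^2w$, and hence $w_t$, locally in $L^2$. The De Giorgi--Nash theorem [L, Ch.~VI] then bounds $w_t$ locally in $C^\alpha$.

Fix $(y,t)\in B_{1/2}\times(-1/4,0)$ and put $W(x)=4\,w(y+x/4,t)$. Then
$${\rm div}\,{\cal A}(\nabla W)=\tfrac14\,w_t(y+x/4,t),$$
so Lemma 4 applies. It gives (2.5) for $v=W_\eta$, and Lemma 3 yields a profile $\ell$ of bounded slope with $\|v-\ell\|_\rho\le C\rho^{1+\beta}$. Both $v$ and $\ell$ are smooth, so $\nabla v(0)=\nabla\ell(0)$. Hence $|\nabla u_{\xi\eta}(y,t)|\le C$.

We have already bounded $u_{\xi t}=w_t$, and exchanging $\xi$ with $\eta$ bounds $u_{\eta t}$. Thus $\nabla u_t$ is bounded, and by the equation so is $\nabla\Delta u$. Finally, let $s_1,s_2$ be the linear coordinates dual to $\xi,\eta$. A cubic form $Q$ with $Q_{\xi\eta}=0$ is a combination of $s_1^3$ and $s_2^3$, and such a combination is harmonic only if it is zero. Therefore
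$$|D^3u|\le C\big(|\nabla u_{\xi\eta}|+|\nabla\Delta u|\big)\le C,$$
with $C$ depending only on $\mu_1$ and $\mu_2$. \hfill$\square$

\bigskip
\centerline{REFERENCES}

\medskip\noindent [A] B. Andrews, {\it Fully nonlinear parabolic equations in two space variables}, arXiv:math/0402235.

\medskip\noindent [AIM] K. Astala, T. Iwaniec, G. Martin, {\it Elliptic Partial Differential Equations and Quasiconformal Mappings in the Plane}, Princeton Univ. Press, 2009.

\medskip\noindent [BE] H. Brezis, L. C. Evans, {\it A variational inequality approach to the Bellman--Dirichlet equation for two elliptic operators}, Arch. Rational Mech. Anal. 71 (1979), 1--13.

\medskip\noindent [CC] L. Caffarelli, X. Cabr\'e, {\it Fully Nonlinear Elliptic Equations}, Amer. Math. Soc. Colloq. Publ. 43, 1995.

\medskip\noindent [CDS] L. Caffarelli, D. De Silva, O. Savin, {\it Two-phase anisotropic free boundary problems and applications to the Bellman equation in 2D}, Arch. Ration. Mech. Anal. 228 (2018), 477--493.

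\medskip\noindent [CS] L. Caffarelli, U. Stefanelli, {\it A counterexample to $C^{2,1}$ regularity for parabolic fully nonlinear equations}, Comm. Partial Differential Equations 33 (2008), 1216--1234.

\medskip\noindent [CZ] A. P. Calder\'on, A. Zygmund, {\it Local properties of solutions of elliptic partial differential equations}, Studia Math. 20 (1961), 171--225.

\medskip\noindent [Ch] B. Chu, {\it Nirenberg's theorem and singular solutions from traceless symmetric matrices}, arXiv:2609.25416.

\medskip\noindent [FR] X. Fern\'andez-Real, {\it Bellman equations with sub-Lipschitz Hessians}, arXiv:2607.11618.

\medskip\noindent [GT] D. Gilbarg, N. Trudinger, {\it Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\medskip\noindent [K] N. V. Krylov, {\it Nonlinear Elliptic and Parabolic Equations of the Second Order}, Reidel, 1987.

\medskip\noindent [L] G. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

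\medskip\noindent [NV] N. Nadirashvili, S. Vl\u adu\c t, {\it On axially symmetric solutions of fully nonlinear elliptic equations}, arXiv:1003.0032.

\end{document}
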